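\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cb}{{\mathrm{cb}}}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{On von Neumann's inequality for wide sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C(\alpha)$ be the best constant in the inequality
$\|f(T)\|\le C(\alpha)\|f\|_\infty$,
where $T$ is a Hilbert-space operator with numerical range in the sector
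$|\arg z|\le\alpha$, and the supremum is taken over that sector.
Von Neumann's inequality says that $C(\pi/2)=1$.
We find the sharp rate at which it fails when the half-plane is bent into a sector:
\[
C(\pi/2-\beta)\le e^\beta
\qquad\text{and}\qquad
C(\pi/2-\beta)=1+\beta+O(\beta^{3/2})\quad(\beta\to0^+).
\]
The same holds for matrix-valued functions, and for the intersection of two
spectral disks. The best previous upper bound was $1+4\beta/\pi+O(\beta^2)$.

The proof rests on a converse to Kato's theorem on fractional powers.
If a matrix $T$ is sectorial of half-angle $\alpha$, and $\alpha\le\gamma\le\pi/2$,
then $T^{\gamma/\alpha}$ can be made sectorial of half-angle $\gamma$
by a similarity of condition number at most $e^{\gamma-\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded operator $T$ on a complex Hilbert space, we write $\sigma(T)$ for
the spectrum and
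\[
W(T):=\{\langle Tx,x\rangle:\|x\|=1\}
\]
for the \emph{numerical range}. Given $\alpha\in(0,\pi/2]$, consider the sector
\[
S_\alpha:=\{z\in\CC\setminus\{0\}:|\arg z|<\alpha\}.
\]
Its \emph{spectral constant} $C(\alpha)$ is the least number such that
\begin{equation}\label{E:def}
\|f(T)\|\le C(\alpha)\sup_{z\in S_\alpha}|f(z)|
\end{equation}
whenever $W(T)\subset\overline{S}_\alpha$, $\sigma(T)\subset S_\alpha$,
and $f$ is bounded and holomorphic on $S_\alpha$.
Allowing $f$ to be matrix-valued, of any size, we obtain the
\emph{complete spectral constant} $C_\cb(\alpha)$.
By routine approximation, the same constants result if only rational functions
are used. Von Neumann's inequality \cite{vN51}, together with its matrix form
(see \cite{Pa02}), says that
\begin{equation}\label{E:vN}
C(\pi/2)=C_\cb(\pi/2)=1.
\end{equation}

The problem of finding $C(\alpha)$ for $\alpha<\pi/2$ goes back to
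Crouzeix and Delyon \cite{CD03}; see \cite{Cr16} and \cite{Ze26} for its history.
Beckermann and Crouzeix \cite{BC06} showed that $C(\alpha)$ is also the best
constant for a lens of angle $2\alpha$ cut out by two disks, each of them a
spectral set for $T$. From \cite{CD03} and \cite{BCD06} one has
\begin{equation}\label{E:old}
\frac{\pi\sin\alpha}{2\alpha}\le C(\alpha)\le C_\cb(\alpha)\le\frac{\pi-\alpha}{\alpha},
\end{equation}
and the best constant for $2\times2$ matrices was computed in \cite{Cr04}.

Much has been learned recently. Crouzeix's conjecture was proved by Jin \cite{Ji26}
and by Lorist and Schwenninger \cite{LS26}, and its complete form in \cite{OAI26},
so $C_\cb(\alpha)\le2$ for all $\alpha$. Putinar and Tsikalas \cite{PT26} then
showed that
\[
C_\cb(\alpha)\le\max\Bigl\{\sqrt2,\sqrt{4-8\alpha/\pi}\Bigr\}.
\]
This is an equality for $\alpha=\pi/4$, and is within a factor $1.031$ of one
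for $\alpha<\pi/4$. As they point out, however, their method cannot produce a
constant below $\sqrt2$, so it does not see the approach to \eqref{E:vN}.
For $\alpha$ greater than $\alpha_*:=\pi(5-3\sqrt2)/2$, which is about $68^\circ$,
the best estimate has been that of Crouzeix \cite{Cr25}:
\begin{equation}\label{E:Crouzeix}
C_\cb(\alpha)\le1-\frac{\alpha}{\pi}+\sqrt{2-\frac{4\alpha}{\pi}+\frac{\alpha^2}{\pi^2}}.
\end{equation}
If we write $\alpha=\pi/2-\beta$, then the upper bounds in \eqref{E:old} and
\eqref{E:Crouzeix} are both $1+4\beta/\pi+O(\beta^2)$, whereas the lower bound in
\eqref{E:old} is $1+2\beta/\pi+O(\beta^2)$.
Thus even the leading term of $C(\alpha)-1$ has remained unknown.

We determine this term. In \S\ref{S:sectors} we prove that
$C_\cb(\pi/2-\beta)\le e^\beta$, and that
\[
\lim_{\beta\to0^+}\frac{C(\pi/2-\beta)-1}{\beta}
=\lim_{\beta\to0^+}\frac{C_\cb(\pi/2-\beta)-1}{\beta}=1.
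\]
This settles the asymptotic problem only. We do not obtain the exact value of
$C(\alpha)$ at any fixed $\alpha\in(\pi/4,\pi/2)$.

Instead of estimating $f(T)$, we open the sector gradually, raising $T$ to a
slowly increasing power and adjusting the inner product as we go.
This is carried out in \S\ref{S:Kato}, and leads to a converse to Kato's theorem
on fractional powers. By duality, the cost of each small step is governed by a
trace inequality, which we establish first, in \S\ref{S:trace}.
Some consequences and a question are collected in \S\ref{S:conclusion}.

Throughout, $\Re X:=(X+X^*)/2$ and $\Im X:=(X-X^*)/2i$, the trace norm is denoted by
$\|\cdot\|_1$, and logarithms and powers are the principal ones.
Matrices are square, and those occurring in one statement have the same size.

\section{A trace inequality for the logarithm of a sectorial matrix}\label{S:trace}

Set $\kappa:=(2\log2)/\pi=0.441\ldots$, and define
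\begin{equation}\label{E:R}
R(\alpha):=\frac{\arctan(\kappa\tan\alpha)}{\alpha}
\qquad(0<\alpha<\pi/2).
\end{equation}
The function $R$ is continuous, and $0<R<1$.
The goal of this section is the following inequality.

\begin{theorem}\label{T:trace}
Let $A_+,A_-,\Lambda_+,\Lambda_-$ be positive semidefinite matrices such that
$A_++A_-$ is invertible and
\begin{equation}\label{E:slack}
A_+\Lambda_-=A_-\Lambda_+=0.
\end{equation}
Set
\begin{equation}\label{E:Nm}
N:=A_+\Lambda_+-A_-\Lambda_-
\qquad\text{and}\qquad
m:=\tr(A_+\Lambda_++A_-\Lambda_-).
\end{equation}
If $0<\alpha<\pi/2$ and $T:=e^{i\alpha}A_++e^{-i\alpha}A_-$, then
\begin{equation}\label{E:trace}
\frac1\alpha\Im\tr(N\log T)\le m+R(\alpha)\|\Im N\|_1.
\end{equation}
\end{theorem}

We shall replace $i\alpha$ by a complex variable running over a strip.
On one edge of the strip $T$ becomes skew-hermitian, and on the other it becomes
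positive definite. We need one lemma for each edge.

The first lemma uses two known inequalities.
If $P,Q\ge0$ and $X$ is any matrix, then
\begin{align}
\tr\bigl((P^{1/2}-Q^{1/2})^2\bigr)&\le\|P-Q\|_1,\label{E:PS}\\
2\|P^{1/2}XQ^{1/2}\|_1&\le\|PX+XQ\|_1.\label{E:BD}
\end{align}
These are due to Powers and St{\o}rmer \cite{PS70} and to Bhatia and Davis
\cite{BD93} respectively. The consequence that we draw from \eqref{E:PS}
is a form of the Fuchs--van de Graaf inequality \cite{FG99}.

\begin{lemma}\label{L:top}
If $Y$ is hermitian and $Z\ge0$, then
\[
\tr(|Y|Z)-\|Z^{1/2}YZ^{1/2}\|_1\le\|\Im(YZ)\|_1.
\]
\end{lemma}

\begin{proof}
Let $Y=Y_+-Y_-$ be the decomposition of $Y$ into positive and negative parts,
and put $P:=Z^{1/2}Y_+Z^{1/2}$ and $Q:=Z^{1/2}Y_-Z^{1/2}$. By \eqref{E:PS},
\[
\tr(|Y|Z)-\|Z^{1/2}YZ^{1/2}\|_1
=\tr(P+Q)-\|P-Q\|_1\le2\tr(P^{1/2}Q^{1/2}).
\]
Polar decomposition provides unitary matrices $U_+,U_-$ such that
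$Y_+^{1/2}Z^{1/2}=U_+P^{1/2}$ and $Y_-^{1/2}Z^{1/2}=U_-Q^{1/2}$. Therefore
\[
\tr(P^{1/2}Q^{1/2})=\tr(U_+^*Y_+^{1/2}ZY_-^{1/2}U_-)\le\|Y_+^{1/2}ZY_-^{1/2}\|_1.
\]
Let $\Pi$ be the orthogonal projection onto the range of $Y_+$, and put
$X:=\Pi Z(I-\Pi)$ and $H:=\Im(YZ)$. Then
$Y_+X+XY_-=2i\Pi H(I-\Pi)$, so \eqref{E:BD} gives
\[
2\|Y_+^{1/2}ZY_-^{1/2}\|_1=2\|Y_+^{1/2}XY_-^{1/2}\|_1\le2\|\Pi H(I-\Pi)\|_1.
\]
Finally, $H$ is hermitian and $U:=2\Pi-I$ is unitary, so
\[
2\|\Pi H(I-\Pi)\|_1=\tfrac12\|H-UHU\|_1\le\|H\|_1.\qedhere
\]
\end{proof}

The second lemma is proved by the Fourier-transform method for Schur multipliers,
as used for instance in \cite{Ko98}.

\begin{lemma}\label{L:bottom}
Let $D,E,Z$ be hermitian matrices such that $D$ is positive definite and
$-D\le E\le D$. Let $L$ be the derivative of $t\mapsto\log(D+tE)$ at $t=0$. Then
\[
\bigl|\tr\bigl(\Re(DZ)L\bigr)-\tr(ZE)\bigr|\le\kappa\|\Im(DZ)\|_1.
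\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which $D$ is diagonal, with entries $d_j$, and put
$v_{jk}:=\log(d_j/d_k)$. We have $E=D^{1/2}JD^{1/2}$, where $\|J\|\le1$.
Introduce the function
\[
\phi(v):=\frac{v/2}{\sinh(v/2)}
=\frac\pi2\int_\RR\frac{e^{isv}}{\cosh^2(\pi s)}\,ds.
\]
The divided-difference formula for the derivative of a matrix function gives
$L_{kj}=\phi(v_{jk})J_{kj}$. Also
\begin{align*}
(\Re(DZ))_{jk}&=\sqrt{d_jd_k}\,\cosh(v_{jk}/2)\,Z_{jk},\\
(DZ-ZD)_{jk}&=2\sqrt{d_jd_k}\,\sinh(v_{jk}/2)\,Z_{jk}.
\end{align*}
Since $\cosh(v/2)\phi(v)-1=-2\sinh(v/2)\phi'(v)$, it follows that
\begin{align*}
\tr\bigl(\Re(DZ)L\bigr)-\tr(ZE)
&=-\sum_{j,k}\phi'(v_{jk})(DZ-ZD)_{jk}J_{kj}\\
&=-\frac{i\pi}2\int_\RR\tr\bigl(D^{is}(DZ-ZD)D^{-is}J\bigr)\frac{s\,ds}{\cosh^2(\pi s)}.
\end{align*}
The trace under the integral sign has modulus at most $2\|\Im(DZ)\|_1$, and
\[
\pi\int_\RR\frac{|s|\,ds}{\cosh^2(\pi s)}=\frac{2\log2}{\pi}=\kappa.\qedhere
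\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trace}]
Write $\nu:=\|\Im N\|_1$. For $\tau\in\CC$, define
\[
T(\tau):=e^{\tau}A_++e^{-\tau}A_-
\qquad\text{and}\qquad
Z(\tau):=e^{-\tau}\Lambda_+-e^{\tau}\Lambda_-.
\]
By \eqref{E:slack}, their products do not depend on $\tau$:
\begin{equation}\label{E:products}
T(\tau)Z(\tau)=N
\qquad\text{and}\qquad
Z(\tau)T(\tau)=N^*.
\end{equation}
If $|\Im\tau|<\pi/2$, then $\Re T(\tau)$ is positive definite, so
\[
F(\tau):=\tr\bigl(N\log T(\tau)\bigr)-m\tau
\]
is holomorphic in this strip. Put $u:=\Im F$.
We have to show that $u(i\alpha)\le\nu\arctan(\kappa\tan\alpha)$.

As $T(\tau)$ commutes with its logarithm, \eqref{E:products} shows that $N$ may
be replaced by $N^*$ in the definition of $F$, and hence also by $\Re N$.
In particular,
\begin{equation}\label{E:u}
u(\tau)=\tr\bigl((\Re N)\Im\log T(\tau)\bigr)-m\Im\tau.
\end{equation}
The functions $\pi/2\pm i\log z$ have positive real part on the right half-plane.
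Applying \eqref{E:vN} to their Cayley transforms, we get
$\|\Im\log T(\tau)\|\le\pi/2$. Thus $u$ is a bounded harmonic function.
We examine it on the two edges of the strip $0<\Im\tau<\pi/2$.

For real $\tau$, the matrix $T(\tau)$ is positive definite, so $u(\tau)=0$.
Moreover, Lemma~\ref{L:bottom} applies with $D:=T(0)=A_++A_-$,
$E:=T'(0)=A_+-A_-$ and $Z:=Z(0)$. Here $DZ=N$ and $\tr(ZE)=m$, so we obtain
\begin{equation}\label{E:derivative}
|F'(0)|\le\kappa\nu.
\end{equation}

Now let $\tau=t+i\pi/2$, where $t\in\RR$. Then $T(\tau)=iY$ and $N=YZ$, where
this time
\[
Y:=e^tA_+-e^{-t}A_-
\qquad\text{and}\qquad
Z:=e^{-t}\Lambda_++e^t\Lambda_-\ge0.
\]
Since $\det T(\tau)$ is a non-zero Laurent polynomial in $e^\tau$, the matrix $Y$ is
invertible for all but finitely many $t$. When it is invertible, $\log T(\cdot)$
extends continuously to $\tau$, with $\Im\log T(\tau)=(\pi/2)\sgn Y$.
By \eqref{E:u}, the boundary value of $u$ is then $(\pi/2)b(t)$, where
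\[
b(t):=\tr(|Y|Z)-m.
\]
Using \eqref{E:slack} again, we have
\[
m=\tr\bigl(Y(e^{-t}\Lambda_+-e^t\Lambda_-)\bigr)\le\tr(|Y|Z)
\]
and
\[
m=e^t\tr(A_+Z)+e^{-t}\tr(A_-Z)\ge\|Z^{1/2}YZ^{1/2}\|_1.
\]
Together with Lemma~\ref{L:top}, these yield
\begin{equation}\label{E:b}
0\le b(t)\le\nu.
\end{equation}

Being bounded and harmonic, $u$ is the Poisson integral of its boundary values.
Hence, for $0<y<\pi/2$,
\begin{equation}\label{E:Poisson}
u(iy)=\frac12\int_\RR\frac{\sin2y}{\cosh2t+\cos2y}\,b(t)\,dt
=\frac12\int_{-1}^1\frac{\tan y}{1+x^2\tan^2y}\,h(x)\,dx,
\end{equation}
where $h(x):=b(\artanh x)$. Dividing by $y$, letting $y\to0^+$ and using
\eqref{E:derivative}, we find that $\int_{-1}^1h\le2\kappa\nu$.
Also $0\le h\le\nu$, by \eqref{E:b}.
The function $k(x):=\tan\alpha/(1+x^2\tan^2\alpha)$ decreases with $|x|$, so
\begin{align*}
2u(i\alpha)
&=\int_{-1}^1\bigl(k(x)-k(\kappa)\bigr)h(x)\,dx+k(\kappa)\int_{-1}^1h(x)\,dx\\
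&\le\nu\int_{-\kappa}^{\kappa}\bigl(k(x)-k(\kappa)\bigr)\,dx+2\kappa\nu k(\kappa)
=2\nu\arctan(\kappa\tan\alpha).
\end{align*}
This proves \eqref{E:trace}.
\end{proof}

\begin{remark}
From \eqref{E:b} and \eqref{E:Poisson} alone one gets \eqref{E:trace} with $1$ in
place of $R(\alpha)$. That suffices for the bound $e^\beta$ and for the
asymptotic formula. The purpose of Lemma~\ref{L:bottom} is to improve the
constants away from $\alpha=\pi/2$.
\end{remark}

\section{A converse to Kato's theorem on fractional powers}\label{S:Kato}

Let $0<\alpha\le\gamma\le\pi/2$. Kato \cite{Ka61} proved that, if $\Re T\ge0$ and
$0<s\le1$, then $W(T^s)\subset\overline{S}_{s\pi/2}$.
Applied to $e^{\pm i(\pi/2-\gamma)}T$, this gives
\begin{equation}\label{E:Kato}
W(T)\subset\overline{S}_\gamma
\quad\Rightarrow\quad
W(T^{\alpha/\gamma})\subset\overline{S}_\alpha.
\end{equation}
For $\alpha<\gamma$ the reverse implication is false. We now show that it holds up
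to a similarity, whose condition number is at most
\[
K(\alpha,\gamma):=\exp\Bigl(\int_\alpha^\gamma R(\theta)\,d\theta\Bigr)\le e^{\gamma-\alpha}.
\]

\begin{theorem}\label{T:similar}
Let $0<\alpha\le\gamma\le\pi/2$, and let $T$ be an invertible matrix with
$W(T)\subset\overline{S}_\alpha$. Then there is an invertible matrix $X$ such that
\[
W(XT^{\gamma/\alpha}X^{-1})\subset\overline{S}_\gamma
\qquad\text{and}\qquad
\|X\|\|X^{-1}\|\le K(\alpha,\gamma).
\]
\end{theorem}

The following lemma takes one small step in this direction.
The parameter $c$ is there to make certain inequalities strict.

\begin{lemma}\label{L:step}
Let $0<\alpha<\pi/2$, let $0<c<1$, and let $T$ be an invertible matrix with
$W(T)\subset\overline{S}_\alpha$. Then there is a hermitian matrix $V$ with
$\|V\|\le cR(\alpha)/2$ such that
\[
T_\epsilon:=e^{\epsilon V}T^{p(\epsilon)}e^{-\epsilon V},
\qquad\text{where }p(\epsilon):=(1+\epsilon/\alpha)^c,
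\]
satisfies $W(T_\epsilon)\subset\overline{S}_{\alpha+\epsilon}$
for all sufficiently small $\epsilon>0$.
\end{lemma}

\begin{proof}
When $\alpha+\epsilon\le\pi/2$, the inclusion
$W(T_\epsilon)\subset\overline{S}_{\alpha+\epsilon}$ means that the two matrices
\[
D_\pm(\epsilon):=\pm\Im\bigl(e^{\pm i(\alpha+\epsilon)}T_\epsilon\bigr)
\]
are positive semidefinite. Put $A_\pm:=D_\pm(0)/\sin2\alpha$.
Then $A_\pm\ge0$ and $T=e^{i\alpha}A_++e^{-i\alpha}A_-$.
A vector in the kernel of $A_++A_-$ is also in the kernel of $T$, so $A_++A_-$ is
invertible. For any hermitian $V$, we have
\[
D_\pm'(0)=\Re(e^{\pm i\alpha}T)\pm\Im(e^{\pm i\alpha}\dot T),
\qquad\text{where }
\dot T:=\frac c\alpha T\log T+VT-TV.
\]

It is enough to choose $V$ so that, for both signs,
\begin{equation}\label{E:kernel}
\langle D_\pm'(0)x,x\rangle>0
\qquad(x\in\ker A_\pm,~x\ne0).
\end{equation}
Indeed, by compactness of the unit sphere, there are then $\lambda,\delta>0$ such
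that $D_\pm'(0)+\lambda D_\pm(0)\ge\delta I$. For $0<\epsilon\le1/\lambda$ it follows
that $D_\pm(0)+\epsilon D_\pm'(0)\ge\epsilon\delta I$, and the left-hand side
differs from $D_\pm(\epsilon)$ by $O(\epsilon^2)$.

Let $\mathcal V$ be the set of hermitian $V$ with $\|V\|\le cR(\alpha)/2$.
Let $\mathcal L$ be the set of pairs $\Lambda=(\Lambda_+,\Lambda_-)$ of positive
semidefinite matrices satisfying \eqref{E:slack} and $\tr(\Lambda_++\Lambda_-)=1$.
Both sets are compact and convex. We may assume that $\mathcal L$ is non-empty,
since otherwise \eqref{E:kernel} is vacuous. Define
\[
\Phi(V,\Lambda):=\tr\bigl(\Lambda_-D_+'(0)\bigr)+\tr\bigl(\Lambda_+D_-'(0)\bigr)
\qquad(V\in\mathcal V,~\Lambda\in\mathcal L).
\]
This function is continuous, and affine in each variable separately.

Fix $\Lambda\in\mathcal L$, define $N$ and $m$ by \eqref{E:Nm}, and put
$Z:=e^{-i\alpha}\Lambda_+-e^{i\alpha}\Lambda_-$.
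By \eqref{E:products} we have $TZ=N$ and $ZT=N^*$, whence
\begin{align*}
\Phi(V,\Lambda)
&=\Re\tr\bigl((e^{i\alpha}\Lambda_-+e^{-i\alpha}\Lambda_+)T\bigr)-\Im\tr(Z\dot T)\\
&=m-\frac c\alpha\Im\tr(N\log T)-2\tr(V\Im N).
\end{align*}
Maximizing over $V$ and applying Theorem~\ref{T:trace}, we get
\[
\max_{V\in\mathcal V}\Phi(V,\Lambda)
=m-\frac c\alpha\Im\tr(N\log T)+cR(\alpha)\|\Im N\|_1\ge(1-c)m.
\]
Now $m=\tr\bigl((A_++A_-)(\Lambda_++\Lambda_-)\bigr)$ is at least the smallest
eigenvalue of $A_++A_-$, which is positive. By the minimax theorem, there is
therefore a single $V\in\mathcal V$ such that $\Phi(V,\Lambda)>0$ for all
$\Lambda\in\mathcal L$. Taking one of $\Lambda_+,\Lambda_-$ to be a rank-one
projection and the other to be zero, we obtain \eqref{E:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:similar}]
Fix $c\in(0,1)$. Let $\Theta$ be the set of $\theta\in[\alpha,\gamma]$ for which
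there is an invertible matrix $X$ with
\begin{equation}\label{E:Theta}
W\bigl(XT^{(\theta/\alpha)^c}X^{-1}\bigr)\subset\overline{S}_\theta
\qquad\text{and}\qquad
\|X\|\|X^{-1}\|\le K(\alpha,\theta).
\end{equation}
Clearly $\alpha\in\Theta$. If we normalize $X$ so that $\|X\|=1$, then it lies in
a fixed compact set of invertible matrices. Hence $\Theta$ is closed, and it has a
largest element $\theta$.

Suppose that $\theta<\gamma$. Take $X$ as in \eqref{E:Theta}, and apply
Lemma~\ref{L:step} to the matrix $XT^{(\theta/\alpha)^c}X^{-1}$ and the angle
$\theta$. This produces a hermitian $V$ with $\|V\|\le cR(\theta)/2$ such that,
writing $X_\epsilon:=e^{\epsilon V}X$, we have
\[
W\bigl(X_\epsilon T^{((\theta+\epsilon)/\alpha)^c}X_\epsilon^{-1}\bigr)
\subset\overline{S}_{\theta+\epsilon}
\]
for all small $\epsilon>0$. As $R$ is continuous and positive, and $c<1$, we also
have
\[
\|X_\epsilon\|\|X_\epsilon^{-1}\|\le e^{\epsilon cR(\theta)}K(\alpha,\theta)
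\le K(\alpha,\theta+\epsilon)
\]
for all small $\epsilon>0$. This contradicts the maximality of $\theta$.

Thus, for each $c\in(0,1)$, there is an $X$ of norm $1$ satisfying \eqref{E:Theta}
with $\theta=\gamma$. Any limit point of these matrices as $c\to1^-$ has the
required properties.
\end{proof}

\section{The spectral constant of a wide sector}\label{S:sectors}

We come now to the main result.

\begin{theorem}\label{T:main}
Let $0<\alpha<\pi/2$ and $\beta:=\pi/2-\alpha$. Then
\begin{equation}\label{E:upper}
C(\alpha)\le C_\cb(\alpha)
\le\exp\Bigl(\int_\alpha^{\pi/2}\arctan\Bigl(\frac{2\log2}{\pi}\tan\theta\Bigr)\frac{d\theta}{\theta}\Bigr)
\le e^\beta.
\end{equation}
In the other direction, as $\beta\to0^+$,
\begin{equation}\label{E:lower}
C(\alpha)\ge1+\beta-\frac{2}{\sqrt\pi}\beta^{3/2}+O(\beta^2).
\end{equation}
\end{theorem}

Combining the two estimates gives the sharp asymptotic formula.

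\begin{corollary}\label{C:main}
As $\beta\to0^+$, both $C(\pi/2-\beta)$ and $C_\cb(\pi/2-\beta)$ are equal to
$1+\beta+O(\beta^{3/2})$.
\end{corollary}

For the proof we need two more lemmas. The first is a standard reduction.

\begin{lemma}\label{L:matrices}
The constants $C(\alpha)$ and $C_\cb(\alpha)$ are unchanged if $T$ is restricted
to be a matrix.
\end{lemma}

\begin{proof}
Let $T$ be as in \eqref{E:def}, and let $f$ be a bounded holomorphic function on
$S_\alpha$ with values in the $d\times d$ matrices.
Since $f(T+\epsilon I)\to f(T)$ as $\epsilon\to0^+$, we may assume that
$\overline{W(T)}\subset S_\alpha$. Choose a compact convex neighborhood
$\Delta\subset S_\alpha$ of $\overline{W(T)}$, and let $\eta>0$.
By Runge's theorem, $f$ can be approximated uniformly on $\Delta$ by matrix
polynomials. Cauchy's formula and the estimate
$\|(zI-B)^{-1}\|\le1/\operatorname{dist}(z,W(B))$ then provide a matrix polynomial
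$q$ such that $\|f(B)-q(B)\|\le\eta$ for every operator $B$ with $W(B)\subset W(T)$.

Given a unit vector $x=(x_1,\dots,x_d)$, let $T_0$ be the compression of $T$ to
the span of the vectors $T^kx_j$, where $0\le k\le\deg q$ and $1\le j\le d$.
Then $W(T_0)\subset W(T)$ and $q(T_0)x=q(T)x$. Consequently
$\|f(T)x\|\le\|f(T_0)\|+2\eta$, and the result follows.
\end{proof}

The second lemma is not new either, in that the best constant for $2\times2$
matrices was found by Crouzeix \cite[Theorem~4.2]{Cr04}. We include the
computation in the form that we need.

\begin{lemma}\label{L:example}
If $0<\theta<\alpha<\pi/2$, then
\[
C(\alpha)\ge M(\alpha,\theta)
:=\frac{\sin\alpha+\sqrt{\sin^2\alpha-\sin^2\theta}}{\sin\theta}\,
\tan\frac{\pi\theta}{4\alpha}.
\]
\end{lemma}

\begin{proof}
Put $a_\pm:=\sin\alpha\pm\sqrt{\sin^2\alpha-\sin^2\theta}$, and consider
\begin{equation}\label{E:example}
T:=\begin{pmatrix}\cos\theta&-a_-\\ a_+&\cos\theta\end{pmatrix}
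\qquad\text{and}\qquad
f(z):=\frac{z^{\pi/(2\alpha)}-1}{z^{\pi/(2\alpha)}+1}.
\end{equation}
The diagonal entries of the hermitian matrices
$(\sin\alpha)\Re T\pm(\cos\alpha)\Im T$ equal $\sin\alpha\cos\theta$, and so do the
moduli of their off-diagonal entries. These matrices are therefore positive
semidefinite, which means that $W(T)\subset\overline{S}_\alpha$.
As $a_+a_-=\sin^2\theta$, the eigenvalues of $T$ are $e^{\pm i\theta}$.
We have $|f|<1$ on $S_\alpha$ and
$f(e^{\pm i\theta})=\pm i\tan(\pi\theta/(4\alpha))$, so
\[
f(T)=\frac{\tan(\pi\theta/(4\alpha))}{\sin\theta}\bigl(T-(\cos\theta)I\bigr).
\]
In particular $f(T)e_1=M(\alpha,\theta)e_2$, where $e_1,e_2$ is the standard basis
of $\CC^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $T$ be a matrix with $W(T)\subset\overline{S}_\alpha$ and
$\sigma(T)\subset S_\alpha$, and let $f$ be a matrix-valued holomorphic function
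with $\|f\|\le1$ on $S_\alpha$. Take $X$ as in Theorem~\ref{T:similar}, with
$\gamma=\pi/2$, and put
\[
B:=XT^{\pi/(2\alpha)}X^{-1}
\qquad\text{and}\qquad
g(z):=f(z^{2\alpha/\pi}).
\]
Then $W(B)\subset\overline{S}_{\pi/2}$ and $\sigma(B)\subset S_{\pi/2}$, and
$\|g\|\le1$ on $S_{\pi/2}$. By \eqref{E:vN}, we have $\|g(B)\|\le1$. Since
\begin{equation}\label{E:conj}
f(T)=(I\otimes X^{-1})\,g(B)\,(I\otimes X),
\end{equation}
it follows that $\|f(T)\|\le K(\alpha,\pi/2)$.
In view of Lemma~\ref{L:matrices}, this proves \eqref{E:upper}.

For \eqref{E:lower}, we apply Lemma~\ref{L:example} with $\theta:=\pi/2-x$, where
$x:=\sqrt{\pi\beta}/2$ and $\beta$ is small. We can write
$\log M(\alpha,\theta)=\artanh y_1-\artanh y_2$, where
\begin{align*}
y_1&:=\frac{\sqrt{\sin^2x-\sin^2\beta}}{\cos\beta}
=\sin x-\frac{\beta^2}{2x}+O(\beta^2),\\
y_2&:=\sin\frac{\pi(x-\beta)}{\pi-2\beta}
=\sin x-\beta+\frac{2\beta x}{\pi}+O(\beta^2).
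\end{align*}
Both $y_1$ and $y_2$ are $O(\sqrt\beta)$, so between them the derivative of
$\artanh$ is $1+O(\beta)$. Hence
\begin{equation}\label{E:M}
\log M(\alpha,\theta)
=\beta-\frac{2\beta x}{\pi}-\frac{\beta^2}{2x}+O(\beta^2)
=\beta-\frac{2}{\sqrt\pi}\beta^{3/2}+O(\beta^2),
\end{equation}
and \eqref{E:lower} follows.
\end{proof}

\begin{remark}
The lower bound shows that Theorem~\ref{T:similar} becomes false if
$K(\alpha,\gamma)$ is replaced by $e^{c(\gamma-\alpha)}$ with a constant $c<1$.
As for moderate angles, the integral bound in \eqref{E:upper} is about $1.10$ at
$\beta=0.1$ and about $1.38$ at $\alpha=\alpha_*$, where \eqref{E:Crouzeix} gives
about $1.12$ and $1.41$ respectively. It exceeds the bound $\sqrt2$ of \cite{PT26}
once $\alpha$ falls below about $66^\circ$.
\end{remark}

\section{Concluding remarks}\label{S:conclusion}

\subsection{Intersections of two disks}

The M\"obius reduction of Beckermann and Crouzeix \cite{BC06} turns
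Theorem~\ref{T:main} into a stability statement for von Neumann's inequality.
Let $\Delta_1,\Delta_2$ be open disks of the Riemann sphere whose intersection
$\Omega\subset\CC$ has two vertices, with interior angle $\pi-2\beta$.
Suppose that $\overline{\Delta}_1$ and $\overline{\Delta}_2$ are spectral sets for
$T$ and that $\sigma(T)\subset\Omega$. A M\"obius map $\psi$ carries $\Omega$ onto
$S_{\pi/2-\beta}$ and the disks onto half-planes, and so
$W(\psi(T))\subset\overline{S}_{\pi/2-\beta}$. Therefore
\[
\|f(T)\|\le e^\beta\sup_{z\in\Omega}\|f(z)\|
\]
for all bounded holomorphic matrix-valued functions $f$ on $\Omega$.
By Corollary~\ref{C:main}, this is sharp to first order in $\beta$.

\subsection{The numerical radius of $f(T)$}

Write $w(\cdot)$ for the numerical radius. Drury \cite{Dr08} showed that, if $W(T)$
lies in a disk on which $|f|\le1$, then $w(f(T))\le5/4$.
Here is the counterpart for wide sectors. The passage from a spectral constant
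$K$ to the constant $(K+K^{-1})/2$ is due to Davidson, Paulsen and Woerdeman
\cite{DPW18}.

\begin{proposition}
Let $\alpha=\pi/2-\beta$, and let $T$ and $f$ be as in \eqref{E:def}, with
$|f|\le1$. Then $w(f(T))\le\cosh\beta$. As $\beta\to0^+$, the supremum of
$w(f(T))$ over all such $T$ and $f$ is $1+\beta^2/2+O(\beta^{5/2})$.
\end{proposition}

\begin{proof}
As in Lemma~\ref{L:matrices}, we may assume that $T$ is a matrix.
Scale the matrix $X$ in \eqref{E:conj} so that $e^{-\beta}I\le X^*X\le e^\beta I$.
For each unit vector $x$, we then have
\[
|\langle f(T)x,x\rangle|\le\|Xx\|\|(X^*)^{-1}x\|
\le\tfrac12\bigl\langle(X^*X+(X^*X)^{-1})x,x\bigr\rangle\le\cosh\beta.
\]
For the lower bound, take $T$ and $f$ as in \eqref{E:example}, with $\theta$ as in
\eqref{E:M}. If $\beta$ is small, then $M:=M(\alpha,\theta)>1$, and the function
$h:=(1+Mf)/(M+f)$ satisfies $|h|\le1$. From $f(T)e_1=Me_2$ we get
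$h(T)(e_1+e_2)=M^{-1}e_1+Me_2$. Thus $w(h(T))\ge\cosh(\log M)$, and it remains to
apply \eqref{E:M}.
\end{proof}

\subsection{Dependence on the angle}

If we repeat the proof of \eqref{E:upper} with a general $\gamma$ in place of
$\pi/2$, and use \eqref{E:Kato} for the opposite direction, then we obtain
\[
C(\gamma)\le C(\alpha)\le e^{\gamma-\alpha}C(\gamma)
\qquad(0<\alpha\le\gamma\le\pi/2).
\]
So $\log C$ is a Lipschitz function of the angle, and by Corollary~\ref{C:main}
its Lipschitz constant is exactly $1$. The same is true of $\log C_\cb$.

\subsection{The exact value}

It is natural to ask whether
\[
C(\alpha)=C_\cb(\alpha)=\sup_{0<\theta<\alpha}M(\alpha,\theta)
\qquad(\pi/4\le\alpha<\pi/2).
\]
This holds for $\alpha=\pi/4$ by \cite{PT26}, and Theorem~\ref{T:main} and its proof
show that it holds up to an error $O((\pi/2-\alpha)^{3/2})$ at the other end of
the interval. We have not been able to prove it in between.
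For $\alpha=\pi/3$, for instance, taking $\theta=\pi/6$ gives
$C(\pi/3)\ge(\sqrt2-1)(\sqrt2+\sqrt3)=1.303\ldots$, while the best upper bound that
we know is still $\sqrt2$.

\end{document}
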